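\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HOM}{\operatorname{Hom}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of functorial $\mathfrak{sl}_k$ tangle invariance]
{A short proof of invariance for the functorial quantum $\mathfrak{sl}_k$ tangle invariants}
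\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Stroppel that translation
functors on parabolic singular blocks of category $\cO$ satisfy the MOY
relations and yield an invariant of oriented tangles. We first show, using
Schur--Weyl duality and the Krull--Schmidt theorem, that every relation between
web intertwiners lifts to the functors. The tangle moves then follow from the
usual braid relations, a uniqueness property of the crossing, and the rank of
one nilpotent Jordan block. No Kazhdan--Lusztig cells, categorified quantum
groups or foams are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $k\geq2$. The $\mathfrak{sl}(k)$ link polynomial $\mathbf P_k$
takes the value $[k]$ on the unknot and satisfies
$$q^k\,\mathbf P_k(X_+)-q^{-k}\,\mathbf P_k(X_-)=(q-q^{-1})\,\mathbf P_k(\uparrow\uparrow),$$
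where $X_\pm$ are the two upward crossings. Murakami, Ohtsuki and Yamada
\cite{MOY} showed how to compute it from labelled trivalent graphs, or webs.
Their calculus was lifted to category $\cO$ by Sussan \cite{Sus} and, in Koszul
dual form, by Mazorchuk and Stroppel \cite{MS}, following the case $k=2$ in
\cite{St2}. Our aim is a short proof of the main results,
\cite[Theorems 1.1 and 1.2]{MS}.

The proof in \cite{MS} takes the web relations one at a time. For each it
computes a Verma flag, decomposes a projective module, and removes the unwanted
summands by the Robinson--Schensted correspondence. Later treatments use tensor
product algebras \cite{Web} or categorical skew Howe duality \cite{Cau,QR,MW};
see \cite{St3} for a survey. They give more, for instance coloured invariants
and comparison theorems, but they depend on the theory of categorical quantum
group actions. The argument below replaces all this by three observations:
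\begin{itemize}
\item No web relation has to be verified for functors. It is enough to verify
it for linear maps (Proposition~\ref{lifting}).
\item A complex which collapses into one degree is determined by its Euler
characteristic (Lemma~\ref{collapse}). For Reidemeister 1 and the antiparallel
Reidemeister 2 move, the collapse comes from a single rank computation.
\item A crossing is the only invertible complex with its two terms
(Lemma~\ref{unique}). Hence it can be rotated, and moved past strands labelled
$k$, without following any differentials.
\end{itemize}

Several ingredients have predecessors. That projective functors on a regular
parabolic block in type $A$ are determined by the Grothendieck group was proved
in \cite{St2} for maximal parabolics, and in \cite{KM} in general by
$2$-representation theory. Proposition~\ref{lifting} is an elementary relative
of this result. Discarding labels larger than $k$ is the mechanism of
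\cite{CKM,Cau,QR}. Our proof of the braid relations is a version of the standard
one \cite{Rou,KR}, and multiplication by a difference of two variables is a
familiar tool from \cite{KR}. Uniqueness of a differential up to a scalar, and
the use of Reidemeister 1 in the antiparallel move, already occur in
\cite[Section 6]{MS}.

\subsubsection*{Main results and organisation}
For a composition $\nu$ of $n$ put
$$X^\nu=\textstyle\bigwedge^{\nu_1}V\otimes\bigwedge^{\nu_2}V\otimes\cdots,
\qquad \cC_\nu=\displaystyle\bigoplus_\mu{}^\mZ\cO(n)^\mu_\nu .$$
Here $V$ is the natural representation of $U_q(\mathfrak{sl}_k)$, the summands
of $\cC_\nu$ are graded parabolic singular blocks for $\mathfrak{gl}_n$, and
$\mu$ runs through the $k$-tuples of non-negative integers with sum $n$. A web
$f:\nu\to\nu'$ gives an intertwiner $\pi(f):X^\nu\to X^{\nu'}$
(Section~\ref{webs}) and a composition $F(f)$ of graded translation functors
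(Section~\ref{facts}). Parabolic Verma modules give an identification
$\Gamma^\nu$ of the Grothendieck group of $\cC_\nu$ with $X^\nu$. In
Section~\ref{graphs} we prove the following, for webs with arbitrary labels.

\begin{theorem}\label{main1}
\begin{enumerate}
\item For every web $f:\nu\to\nu'$, $F(f)$ is an exact functor
$\cC_\nu\to\cC_{\nu'}$.
\item If two $\mN[q,q^{-1}]$-linear combinations $f,g$ of webs satisfy
$\pi(f)=\pi(g)$, then $F(f)\cong F(g)$. In particular the functors satisfy the
MOY relations {\rm(I)--(V)}.
\item Under $\Gamma^\nu$ and $\Gamma^{\nu'}$, the map induced by $F(f)$ on
Grothendieck groups is $\pi(f)$.
\end{enumerate}
\end{theorem}

A sequence $a$ of oriented points gives a composition $\nu(a)$, with a part $1$
for each $\uparrow$ and a part $k-1$ for each $\downarrow$. An oriented tangle
diagram $t$ from $a$ to $b$ gives a functor
$F(t):\cD^b(\cC_{\nu(a)})\to\cD^b(\cC_{\nu(b)})$.

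\begin{theorem}\label{main2}
\begin{enumerate}
\item If $t$ and $t'$ represent isotopic oriented tangles, then $F(t)\cong F(t')$.
\item In the Grothendieck group of the homotopy category of complexes of
projective functors,
$$q^k[F(X_+)]-q[F(\uparrow\uparrow)]=q^{-k}[F(X_-)]-q^{-1}[F(\uparrow\uparrow)].$$
\end{enumerate}
\end{theorem}

The tangle moves are checked in Section~\ref{tangles}, where, as in \cite{MS},
cups and caps end in strands labelled $k$. To regard $F(t)$ as a functor between
the categories just named, one has to erase these strands. In \cite{MS} this is
done by reference to the Enright--Shelton equivalence \cite{ES}. We construct
such an equivalence in Section~\ref{erase}, together with the compatibility that
is needed. As in \cite{MS}, the isomorphisms in the two theorems are not claimed
to be canonical.

Besides textbook properties of category $\cO$ \cite{Hum} and Turaev's list of
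tangle moves, we quote four standard results, stated as Facts 1--4.

\subsubsection*{Notation}
We write $k'=k-1$, $[m]=(q^m-q^{-m})/(q-q^{-1})$, $[\nu]!=\prod_p[\nu_p]!$ and
$\ell_\nu=\sum_p\binom{\nu_p}2$. The Young subgroup of $\nu$ is
$S_\nu\subset S_n$. The functor $\sh j$ shifts the grading up by $j$ and
corresponds to $q^j$. Products are read from right to left, and $\boxtimes$
means placing side by side.

\section{Webs and intertwiners}\label{webs}

\subsection{Merges and splits}
The $\mC(q)$-vector space $\bigwedge^aV$ has a basis $v_I$ indexed by the
$a$-element subsets $I\subset\{1,\dots,k\}$. Let $\inv(I,J)$ be the number of
pairs $(i,j)\in I\times J$ with $i>j$. A \emph{web} is a formal composition of
\emph{merges} $m_{a,b}:(a,b)\to(a+b)$ and \emph{splits} $s_{a,b}:(a+b)\to(a,b)$,
with identity strands on both sides. Labels larger than $k$ are allowed. We set
\begin{equation}\label{ms}
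\begin{split}
\pi(m_{a,b})(v_I\otimes v_J)&=q^{-\inv(I,J)}v_{I\cup J}
\qquad(0\text{ if }I\cap J\neq\emptyset),\\
\pi(s_{a,b})(v_K)&=\sum_{I\sqcup J=K}q^{ab-\inv(I,J)}v_I\otimes v_J .
\end{split}
\end{equation}
For $(a,b)=(1,1),(1,k'),(k',1)$ these are the special intertwiners of
\cite[Section 2.1]{MS}.\footnote{In the fourth formula there, the exponent $j-1$
should be read as $1-j$, as Relation (I) requires.}

Merges are associative, and so are splits. Hence there are well-defined maps
attached to the complete merge $\on_\nu:(1^n)\to\nu$ and the complete split
$\out_\nu:\nu\to(1^n)$, and $\pi(\on_\nu\out_\nu)=[\nu]!$. The web
$\theta=s_{1,1}m_{1,1}$ kills $v_i\otimes v_i$, and
\begin{equation}\label{theta}
\pi(\theta)(v_i\otimes v_j)=v_j\otimes v_i+q^{\sgn(j-i)}v_i\otimes v_j\qquad(i\neq j).
\end{equation}
We write $\theta_i$ for $\theta$ placed on the strands $i$ and $i+1$.

Let $\cH$ be the Hecke algebra of $S_n$ over $\mC(q)$, with
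$(H_i-q^{-1})(H_i+q)=0$, and put
$b_\nu=\sum_{w\in S_\nu}q^{\ell_\nu-\ell(w)}H_w$.

\smallskip\noindent
{\bf Fact 1} (Schur--Weyl duality, \cite{Jim}). \emph{The rule
$H_i+q\mapsto\pi(\theta_i)$ defines an action of $\cH$ on $V^{\otimes n}$. Its
kernel is zero if $n\leq k$, and is otherwise the ideal generated by
$b_{(k+1,1,\dots,1)}$.}
\smallskip

The element $b_\nu$ acts as $\pi(\out_\nu\on_\nu)$. Indeed, both operators $Y$
satisfy $YH_i=q^{-1}Y$ for the generators of $S_\nu$, and they agree on tensors
whose indices increase weakly within each block of $\nu$.

\subsection{The MOY relations}
For $Y:(1,1)\to(1,1)$ we define two closures and two quarter turns:
\begin{align*}
\cl(Y)&=(\id\boxtimes m_{1,k'})(Y\boxtimes\id)(\id\boxtimes s_{1,k'})
&&:(1,k)\to(1,k),\\
\cl'(Y)&=(m_{k',1}\boxtimes\id)(\id\boxtimes Y)(s_{k',1}\boxtimes\id)
&&:(k,1)\to(k,1),\\
L(Y)&=(\id\boxtimes m_{1,k'})(\id\boxtimes Y\boxtimes\id)(s_{k',1}\boxtimes\id)
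&&:(k,1,k')\to(k',1,k),\\
L'(Y)&=(m_{k',1}\boxtimes\id)(\id\boxtimes Y\boxtimes\id)(\id\boxtimes s_{1,k'})
&&:(k',1,k)\to(k,1,k').
\end{align*}
Put $J=\id_k\boxtimes s_{1,k'}m_{1,k'}$. The MOY relations
\cite[Figures 1--5]{MS} are the following, together with their mirror images:
\begin{align*}
&\text{(I), (II)}&& m_{l-1,1}s_{l-1,1}=[l]\,\id\quad\text{for }l=k\text{ and }l=2,\\
&\text{(III)}&& \cl(\theta)=[k-1]\,\id,\\
&\text{(IV)}&& L'(\theta)L(\theta)=\id+[k-2]\,J,\\
&\text{(V)}&& \theta_1\theta_2\theta_1+\theta_2=\theta_2\theta_1\theta_2+\theta_1 .
\end{align*}
They are well known for the intertwiners. We check them to confirm our
normalisation.

From now on we identify $\bigwedge^kV$ with the scalars, via
$v_{\{1,\dots,k\}}\mapsto1$, and write $u_j=v_{\{1,\dots,k\}\setminus\{j\}}$.
Then \eqref{ms} becomes
\begin{equation}\label{cups}
\begin{aligned}
s_{1,k'}&:1\mapsto\textstyle\sum_jq^{k-j}v_j\otimes u_j,\qquad&
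m_{k',1}&:u_j\otimes v_i\mapsto\delta_{ij}q^{j-k},\\
s_{k',1}&:1\mapsto\textstyle\sum_jq^{j-1}u_j\otimes v_j,&
m_{1,k'}&:v_i\otimes u_j\mapsto\delta_{ij}q^{1-j}.
\end{aligned}
\end{equation}
Relations (I) and (II) are immediate, and (V) is the braid relation in $\cH$.
The web $\cl(\theta)$ multiplies $v_i$ by
$\sum_{j\neq i}q^{k+1-2j+\sgn(j-i)}=[k-1]$, which is (III). For (IV), the webs
$L(\theta)$ and $L'(\theta)$ interchange $v_i\otimes u_j$ and $u_j\otimes v_i$
when $i\neq j$. The coefficient of $v_j\otimes u_j$ in the image of
$v_i\otimes u_i$ under $L'(\theta)L(\theta)$ is
$$\sum_{a\neq i,j}q^{a-i+\sgn(i-a)}\,q^{a-j+\sgn(j-a)}=\delta_{ij}+[k-2]\,q^{k+1-i-j},$$
as required. The mirror images follow by reversing the tensor factors and
replacing each index $j$ by $k+1-j$.

\section{Bimodules and category $\cO$}\label{facts}

\subsection{Webs as bimodules}
Let $R=\mC[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $R^\nu$ be the ring of
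$S_\nu$-invariants. Suppose $\kappa$ arises from $\nu$ by adding two adjacent
parts $a,b$. To the merge $\nu\to\kappa$ we attach the $(R^\kappa,R^\nu)$-bimodule
$R^\nu$, and to the split $\kappa\to\nu$ the $(R^\nu,R^\kappa)$-bimodule
$R^\nu\sh{-ab}$. Composition is the tensor product over the middle ring, and
$\boxtimes$ is $\otimes_\mC$. We use the same letter for a web and its bimodule.
Merges and splits are again associative, and
$$\on_\nu\out_\nu\cong[\nu]!\,\id,\qquad
\out_\nu\on_\nu=R\otimes_{R^\nu}R\sh{-\ell_\nu}.$$

A \emph{sum of webs} is a finite direct sum of shifted webs. Let $\cB(\nu,\nu')$
be the category of direct summands of sums of webs $\nu\to\nu'$, with bimodule
maps of degree zero. Its morphism spaces are finite dimensional, so it is a
Krull--Schmidt category.

\smallskip\noindent
{\bf Fact 2} (\cite{So2}, \cite[Theorem 2]{Wil}). \emph{After extending scalars
to $\mC(q)$, the split Grothendieck ring of $\cB((1^n),(1^n))$ is isomorphic to
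$\cH$, with $[\out_\nu\on_\nu]$ corresponding to $b_\nu$.}

\subsection{Translation functors}
A \emph{word of type $\nu$} is a sequence $\mathbf i\in\mZ^n$ containing each
letter $p$ exactly $\nu_p$ times. Let ${}^\mZ\cO_\nu$ be the graded version of
the block of $\cO(\mathfrak{gl}_n)$ whose Verma modules $\Delta(\mathbf i)$ have
the highest weights $-\mathbf i-\rho$, for $\mathbf i$ of type $\nu$. Verma
modules are graded with head in degree zero. The dominant one belongs to the
weakly increasing word.

\smallskip\noindent
{\bf Fact 3} (\cite{So1}; for the grading \cite{BGS,St1,Hu}). \emph{Soergel's
functor $\mV$ from ${}^\mZ\cO_\nu$ to graded $R^\nu$-modules is exact, fully
faithful on projectives, and faithful on modules with a Verma flag. It sends
Verma modules to one-dimensional modules, and we normalise it to send the
dominant one to $\mC$ in degree zero. It intertwines the standard graded lifts
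of translation onto and out of the walls with tensoring by the merge and split
bimodules.}
\smallskip

For a web $f$, let $F(f)$ be the corresponding composition of translation
functors. It is exact, and preserves projectives, Verma flags and parabolic
subcategories. Up to a shift it is biadjoint to $F(f^*)$, where $f^*$ is $f$
turned upside down. By Fact~3, a bimodule map $f\to g$ induces a natural
transformation $F(f)\to F(g)$, first on projectives and then, by exactness, on
all modules. This is compatible with both kinds of composition.

Given a tuple $\mu$ with sum $n$, we write a word into columns of heights
$\mu_1,\mu_2,\dots$, filling each column from top to bottom. The parabolic Verma
modules $\Delta^\mu(\mathbf i)$ of ${}^\mZ\cO^\mu_\nu$ are indexed by the
\emph{column strict} words, those which increase strictly down each column. For
other words put $\Delta^\mu(\mathbf i)=0$. When there are $k$ columns, the
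identification of \cite[Section 3]{MS} is
$$\Gamma^\nu:\ [\Delta^\mu(\mathbf i)\sh j]\mapsto q^j\,v_{I_1}\otimes v_{I_2}\otimes\cdots,$$
where $I_p$ is the set of columns containing the letter $p$. It matches the two
standard bases. In particular
\begin{equation}\label{vanish}
\cC_\nu=0\quad\text{if some part of $\nu$ is larger than $k$.}
\end{equation}

For $\mathbf i$ of type $(1^n)$, let $\bar{\mathbf i}$ be the word of type $\nu$
obtained by renaming the $\nu_1$ smallest letters $1$, the next $\nu_2$ letters
$2$, and so on. Let $r(\mathbf i)$ count the inversions of $\mathbf i$ between
letters which become equal.

\smallskip\noindent
{\bf Fact 4} (\cite[Theorems 8.1 and 8.2]{St1}; in this generality
\cite[Section 4]{CM}). \emph{For any $\mu$, and column strict $\mathbf i$ and
$\mathbf j$ of types $(1^n)$ and $\nu$, we have, in our normalisation,}
$$[F(\on_\nu)\Delta^\mu(\mathbf i)]=q^{-r(\mathbf i)}[\Delta^\mu(\bar{\mathbf i})],\qquad
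[F(\out_\nu)\Delta^\mu(\mathbf j)]=\sum_{\bar{\mathbf i}=\mathbf j}
q^{\ell_\nu-r(\mathbf i)}[\Delta^\mu(\mathbf i)].$$

\section{Functor-valued invariants of webs}\label{graphs}

Call a web \emph{large} if one of its labels exceeds $k$. Let $\cW(\nu,\nu')$ be
the quotient of $\cB(\nu,\nu')$ by the maps which factor through a sum of large
webs. Composition and $\boxtimes$ descend to $\cW$. By \eqref{vanish}, so does
the action $F$ on the categories $\cC_\nu$.

A quotient of a local ring is local or zero, so $\cW(\nu,\nu')$ is again
Krull--Schmidt. The shift acts freely on the classes of its indecomposable
objects, so its split Grothendieck group is free over $\mZ[q,q^{-1}]$.
Therefore \emph{two objects of $\cW(\nu,\nu')$ are isomorphic as soon as their
classes agree over $\mC(q)$}.

\begin{prop}[Lifting]\label{lifting}
If $f,g:\nu\to\nu'$ are sums of webs with $\pi(f)=\pi(g)$, then $f\cong g$ in
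$\cW(\nu,\nu')$.
\end{prop}

\begin{proof}
If $e:\alpha\to\beta$ is a single merge or split, and $\kappa$ is the coarser of
$\alpha$ and $\beta$, then associativity gives
$\out_\beta\,e\,\on_\alpha=\out_\kappa\on_\kappa$. Now let $f=e_r\cdots e_1$ be a
web with intermediate compositions $\alpha^1,\dots,\alpha^{r-1}$, and let
$\kappa^j$ be the coarser end of $e_j$. Put
$$h_f=\frac{b_{\kappa^r}\cdots b_{\kappa^1}}{[\alpha^1]!\cdots[\alpha^{r-1}]!}\in\cH,
\qquad h_{\id}=b_\nu ,$$
and extend linearly to sums of webs. Insert
$\on_\alpha\out_\alpha=[\alpha]!\,\id$ at each intermediate level of $f$. We find
that the single element $h_f$ gives both the operator
$\pi(\out_{\nu'}f\,\on_\nu)$ and, via Fact~2, the class
$[\out_{\nu'}f\,\on_\nu]$.

If $\pi(f)=\pi(g)$, then $h_f-h_g$ kills $V^{\otimes n}$. By Fact~1 it is zero or
lies in the ideal generated by the class of a large web. Hence
$\out_{\nu'}f\,\on_\nu$ and $\out_{\nu'}g\,\on_\nu$ have the same class in $\cW$.
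Compose with $\on_{\nu'}$ on the left and $\out_\nu$ on the right, and divide by
$[\nu]!\,[\nu']!$. This gives $[f]=[g]$, so $f\cong g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Part (1) holds because translation functors are exact and preserve parabolic
subcategories. Part (2) follows from Proposition~\ref{lifting}. For $\on_\nu$
and $\out_\nu$, part (3) is Fact~4 compared with \eqref{ms}. A merge
$m:\nu\to\kappa$ satisfies $m\,\on_\nu=\on_\kappa$, and $\pi(\on_\nu)$ is
surjective. A split $s:\kappa\to\nu$ satisfies $\out_\nu\,s=\out_\kappa$, and
$\pi(\out_\nu)$ is injective. So (3) holds for merges and splits, and hence for
all webs.
\end{proof}

\section{Functor-valued invariants of oriented tangles}\label{tangles}

We work in the bounded homotopy categories of $\cW$ and write $\simeq$ for
homotopy equivalence. A complex acts on $\cD^b(\cC_\nu)$ by taking total
complexes, and equivalent complexes give isomorphic functors. For a complex $Y$
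of sums of webs, put $\pi(Y)=\sum_i(-1)^i\pi(Y^i)$.

\begin{lemma}[Collapse]\label{collapse}
Let $Y=(Y^{-1}\to Y^0\to Y^1)$ be a complex of sums of webs $\nu\to\nu$. Suppose
that in $\cW$ the first map is split injective and the second is split
surjective. If $\pi(Y)=\id$, then $Y\simeq\id$.
\end{lemma}

\begin{proof}
We have $Y\simeq N$ for an object $N$ in degree zero with
$Y^0\cong Y^{-1}\oplus N\oplus Y^1$. Proposition~\ref{lifting} gives
$Y^0\cong Y^{-1}\oplus\id\oplus Y^1$. Now cancel.
\end{proof}

\subsection{Crossings}
Consider two adjacent strands labelled $1$, with variables $x,y$ interchanged by
the reflection $\sigma$. With $A=R^\nu$ we have
$\theta=A\otimes_{A^\sigma}A\sh{-1}$. The adjunction morphisms are
$$\eta:\id\sh1\to\theta,\quad 1\mapsto x\otimes1-1\otimes y,\qquad\qquad
\varepsilon:\theta\to\id\sh{-1},\quad f\otimes g\mapsto fg .$$
As in \cite[Section 6]{MS}, the crossings $X_\pm$ are sent to the complexes
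$$T_+=\big(\id\sh{1-k}\xrightarrow{\ \eta\ }\theta\sh{-k}\big),\qquad
T_-=\big(\theta\sh k\xrightarrow{\ \varepsilon\ }\id\sh{k-1}\big),$$
with the identity terms in cohomological degree zero. Thus
\begin{equation}\label{skein}
q^k[T_+]-q[\id]=-[\theta]=q^{-k}[T_-]-q^{-1}[\id].
\end{equation}
Reversing the order of the variables reflects webs in a vertical line, fixes
$\varepsilon$ and changes the sign of $\eta$. So mirror images need no separate
proof.

\begin{prop}[Reidemeister 2 and 3]\label{braid}
The complexes $T_+$ and $T_-$ are mutually inverse and satisfy the braid
relation.
\end{prop}

\begin{proof}
Up to a shift, $\theta\theta$ is $A\otimes_{A^\sigma}A\otimes_{A^\sigma}A$. It is
the sum of two copies of $\theta$, with middle factors $1$ and $y$. The maps
$\eta\theta$ and $\theta\eta$ project isomorphically to the second copy, while
$\varepsilon\theta$ and $\theta\varepsilon$ are isomorphisms on the first. Since
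$\pi(T_\pm T_\mp)=\id$ by (II), Lemma~\ref{collapse} gives $T_\pm T_\mp\simeq\id$.

It now suffices to prove the braid relation for $T_-$, with $n=3$. Up to a shift,
the two crossings are $T_i=(B_i\to R)$ with $B_i=\theta_i\sh1$. Put
$B=R\otimes_{R^{(3)}}R$. Of the eight terms of $T_1T_2T_1$, six are generated by
the tensor $1\otimes\dots\otimes1$. (For $B_1B_2$ and $B_2B_1$, note that $R$ is
generated by $x_1$, $x_3$ and $x_1+x_2+x_3$.) By Fact~2 the other two are
$$B_1B_2B_1\cong B\oplus B_1\sh2,\qquad B_1B_1\cong B_1\oplus B_1\sh2 .$$
So the tensors $1\otimes\dots\otimes1$ generate a termwise split subcomplex with
quotient $B_1\sh2\to B_1\sh2$. This map is surjective, because
$B_1\varepsilon B_1$ is, and hence bijective. Thus $T_1T_2T_1$ is equivalent to
the subcomplex. In it we cancel the $B_1$ coming from $B_1B_1$ against a $B_1$ in
the next degree. There remains
$$B\longrightarrow B_1B_2\oplus B_2B_1\longrightarrow B_1\oplus B_2\longrightarrow R,$$
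in which each of the eight components sends generator to $\pm$generator. Change
the signs of the generators, working from right to left. Since $d^2=0$, the
differentials become $\binom{1}{-1}$,
$\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ and $(1\;\,1)$. The
same argument reduces $T_2T_1T_2$ to the same complex.
\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
Place $T_\pm$ on two adjacent strands of $\nu$ labelled $1$. Any invertible
complex over $\cW(\nu,\nu)$ with the same terms as $T_\pm$ is isomorphic to
$T_\pm$.
\end{lemma}

\begin{proof}
A map $\theta\to\id\sh{-1}$ is a multiple of $\varepsilon$, because $1\otimes1$
generates $\theta$. As a left module, $\theta$ is free on $1\otimes1$ and
$1\otimes y$. After subtracting a multiple of $\eta$, a map $\id\sh1\to\theta$
therefore sends $1$ to some $f\otimes1$. This element commutes with $y$, so $f=0$.

Hence the differential of our complex is a scalar multiple of that of $T_\pm$.
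If the scalar is non-zero we are done. Otherwise the complex is the direct sum of
its two terms. Being invertible, it has the same endomorphism ring as $\id$,
namely $\mC$ or $0$. So one term vanishes in $\cW$, and the complex is again
$T_\pm$.
\end{proof}

\subsection{The complex of a diagram}
A diagram $t$ from $a$ to $b$ is a product of \emph{slices}. Each slice is a cup,
a cap or an upward crossing, with vertical strands on both sides. As in
\cite{MS}, the other crossings are upward crossings rotated by cups and caps.
Let $|a|$ be the sum of the parts of $\nu(a)$. Call $n$ \emph{admissible} for $t$
if $n\in|c|+k\mN$ for every level $c$ of $t$, including $a$ and $b$.

A \emph{padding} of $c$ is a composition of $n$ obtained by inserting parts $k$
into $\nu(c)$. The standard padding has all of them on the right. The four
zigzag webs
$$(l,k)\rightleftarrows(l,k-l,l)\rightleftarrows(k,l),\qquad l\in\{1,k'\},$$
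move a part $k$ past its neighbour. By \eqref{cups}, their intertwiners are
identity maps. So any two paddings $\alpha,\beta$ of $c$ are joined by a product
$Z_{\beta\alpha}$ of zigzags. By Proposition~\ref{lifting} it is unique up to
isomorphism, $Z_{\gamma\beta}Z_{\beta\alpha}\cong Z_{\gamma\alpha}$, and
$Z_{\alpha\alpha}\cong\id$.

A \emph{lift} of a slice goes from a padding of its source to a padding of its
target. It replaces a cup by $s_{1,k'}$ or $s_{k',1}$, a cap by $m_{1,k'}$ or
$m_{k',1}$, and $X_\pm$ by $T_\pm$, and is the identity on all other strands. We
define $T_n(t)$ by lifting every slice and composing the lifts, using the webs
$Z$ to join consecutive ones and to reach the standard paddings at both ends.

\begin{lemma}\label{welldef}
Up to homotopy equivalence, $T_n(t)$ does not depend on the lifts.
\end{lemma}

\begin{proof}
Let $Y:\alpha\to\beta$ and $Y':\alpha'\to\beta'$ lift the same slice. We need
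$Z_{\beta'\beta}YZ_{\alpha\alpha'}\simeq Y'$. By Proposition~\ref{lifting} the
two sides have isomorphic terms, which settles cups and caps. For a crossing the
left side is invertible, so Lemma~\ref{unique} applies.
\end{proof}

It follows that $T_n(tt')\simeq T_n(t)T_n(t')$ and
\begin{equation}\label{stable}
T_{n+k}(t)\simeq T_n(t)\boxtimes\id_k .
\end{equation}
Similarly, adding vertical strands to $t$ adds identity strands to $T_n(t)$, up
to the webs $Z$. Write $t\sim t'$ if $T_n(t)\simeq T_n(t')$ for some, and hence
for all larger, admissible $n$. This equivalence relation is compatible with
composition and with adding vertical strands.

\subsection{The tangle moves}
By Turaev's theorem (\cite{Tur}, \cite[Theorem XII.2.2]{Kas}), isotopy of
oriented tangles is generated by the following local moves:
\begin{enumerate}
\item[(a)] exchanging the heights of two distant slices;
\item[(b)] straightening any of the four zigzags;
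\item[(c)] replacing the left half turn of $X_\pm$ by its right half turn;
\item[(d)] Reidemeister 2 and 3 for upward strands;
\item[(e)] Reidemeister 1 for an upward strand;
\item[(f)] Reidemeister 2 for antiparallel strands: the quarter turns of $X_\pm$
and $X_\mp$ in opposite directions are mutually inverse.
\end{enumerate}
Move (d) is Proposition~\ref{braid}. We check that $\sim$ contains the others.

\begin{prop}[Planar moves]\label{planar}
Diagrams related by {\rm(a)}, {\rm(b)} or {\rm(c)} are equivalent under $\sim$.
\end{prop}

\begin{proof}
In (a), both sides can be lifted to $Y\boxtimes Y'$, where $Y,Y'$ lift the two
slices. Move (b) follows from \eqref{cups} and Proposition~\ref{lifting}.

Modulo (a) and (b), the left and right half turns are mutually inverse
operations, and they reverse composition. So (c) is equivalent to
$\tau(X_\pm)\sim X_\pm$, where $\tau$ is the full turn. Moreover,
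$T_n(\tau(X_\pm))$ is invertible for large $n$, by (d). By \eqref{cups}, a full
turn multiplies the matrix coefficient from $v_a\otimes v_b$ to $v_c\otimes v_d$
by $q^{\pm2(a+b-c-d)}$, the sign depending on its direction. It therefore fixes
$\pi(\id)$ and $\pi(\theta)$. By Proposition~\ref{lifting},
$T_n(\tau(X_\pm))$ has the same terms as $T_n(X_\pm)$. Now apply
Lemma~\ref{unique}.
\end{proof}

\begin{prop}[Reidemeister 1]\label{R1}
In $\cW$ the map $\cl(\eta)$ is split surjective and $\cl(\varepsilon)$ is split
injective, and $\cl(T_\pm)\simeq\id$. The same holds for $\cl'$.
\end{prop}

\begin{proof}
Let $A=R^{(1,k)}$, $x=x_1$ and $y=x_2$, and let $A_+\subset A$ be the ideal of
elements of positive degree. Up to a shift, $\cl(\id)$ is the ring
$R^{(1,1,k')}$. This is a free $A$-module with basis $1,y,\dots,y^{k-1}$, and its
reduction modulo $A_+$ is $\mC[y]/(y^k)$. By (III) and
Proposition~\ref{lifting}, $\cl(\theta)\cong[k-1]\,\id$ in $\cW$.

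Thus $\cl(\eta)$ and $\cl(\varepsilon)$ are homogeneous matrices of sizes
$(k-1)\times k$ and $k\times(k-1)$ over the graded endomorphism ring of $\id$ in
$\cW$. This ring is a quotient of $A$, and is non-zero because
$\cC_{(1,k)}\neq0$. The product $\cl(\varepsilon)\cl(\eta)$ is multiplication by
$x-y$. Modulo $A_+$ it is multiplication by $-y$ on $\mC[y]/(y^k)$, which has
rank $k-1$. So both factors have rank $k-1$ modulo $A_+$, and they split by the
graded Nakayama lemma. Finally,
$$\pi(\cl(T_\pm))=q^{\mp k}\big(q^{\pm1}[k]-[k-1]\big)\,\id=\id ,$$
and Lemma~\ref{collapse} applies. The case of $\cl'$ is the mirror image.
\end{proof}

\begin{prop}[Antiparallel Reidemeister 2]\label{R2b}
We have $L'(T_\mp)L(T_\pm)\simeq\id$ and $L(T_\pm)L'(T_\mp)\simeq\id$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $Y=L'(T_\mp)L(T_\pm)$. Smoothing either
crossing turns the other into a curl. In formulas, exchanging the heights of
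distant vertices gives isomorphisms
$$L'(N)L(\id)\cong(\cl'(N)\boxtimes\id)\,J,\qquad
L'(\id)L(N)\cong J\,(\cl'(N)\boxtimes\id),$$
natural in the bimodule $N$. The term $Y^0$ has the summand $L'(\id)L(\id)$. The
component of the differential from $Y^{-1}$ to this summand is therefore induced
by $\cl'(\varepsilon)$, and the component from this summand to $Y^1$ is induced
by $\cl'(\eta)$. By Proposition~\ref{R1} the first is split injective and the
second is split surjective. The same is then true of the full differentials. By
(I), (III) and (IV),
$$\pi(Y)=\big([k]-[2][k-1]+[k-2]\big)\,\pi(J)+\id=\id ,$$
and Lemma~\ref{collapse} finishes the proof.
\end{proof}

We have shown that \emph{isotopic diagrams $t,t'$ satisfy
$T_n(t)\simeq T_n(t')$ for all large admissible $n$}.

\section{Erasing the strands labelled $k$}\label{erase}

It remains to remove the padding, and with it the dependence on $n$. For the
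empty composition, $\cC_\emptyset$ is the category of finite dimensional graded
vector spaces.

\begin{prop}\label{ES}
There are equivalences $E:\cC_\nu\to\cC_{(\nu,k)}$, commuting with shifts, and
isomorphisms $E\,F(f)\cong F(f\boxtimes\id_k)\,E$ for all webs $f$, natural with
respect to bimodule maps.
\end{prop}

\begin{proof}
In a column strict word of type $(\nu,k)$, the largest letter fills the bottom
box of each of the $k$ columns. So we may fix $\mu$ and compare
${}^\mZ\cO^\mu_\nu$ with ${}^\mZ\cO^{\mu'}_{(\nu,k)}$, where $\mu'_i=\mu_i+1$.

Let $\Delta$ be the Verma module of the word $(1,\dots,n)$. Let $\Delta'$ be the
Verma module of the word obtained from it by adding $n+1$ at the bottom of each
column. Let $P$ and $P'$ be their parabolic quotients, for $\mu$ and $\mu'$. For
a web $f:(1^n)\to\nu$, we write $f\Delta$ and $fP$ for the images under $F(f)$,
and $f\Delta'$ and $fP'$ for the images under $F(f\boxtimes\id_k)$. By
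adjunction, $fP$ and $fP'$ are the largest parabolic quotients of $f\Delta$ and
$f\Delta'$. We show that $fP\mapsto fP'$ defines $E$. Below, $\HOM$ includes maps
of all degrees.

{\it Step 1: Dimensions.} Let $N$ be one of $\Delta,\Delta',P,P'$. Then
$\HOM(fN,gN)=\HOM(N,f^*gN)$. On the labels of (parabolic) Verma modules, a merge
identifies two letters and a split separates a letter in all possible ways. The
added letter is never touched. So the labels in a flag of $f^*gN$ arise from
that of $N$ by permuting $1,\dots,n$. Their multiplicities are the same for
$\Delta$ and $\Delta'$, and the same for $P$ and $P'$.

Among these labels, that of $N$ has the largest highest weight. Hence
$\HOM(N,f^*gN)$ is the corresponding weight space of $f^*gN$, and its dimension
is the multiplicity of $N$. It follows that
\begin{equation}\label{dims}
\begin{split}
\dim\HOM(f\Delta,g\Delta)&=\dim\HOM(f\Delta',g\Delta'),\\
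\dim\HOM(fP,gP)&=\dim\HOM(fP',gP').
\end{split}
\end{equation}
Since taking a weight space is exact, it also follows that the natural maps
$\HOM(f\Delta,g\Delta)\to\HOM(fP,gP)$ and
$\HOM(f\Delta',g\Delta')\to\HOM(fP',gP')$ are surjective.

{\it Step 2: Verma modules.} Both $\mV\Delta$ and $\mV\Delta'$ are
one-dimensional, and $f\Delta$ and $g\Delta$ are projective. So Fact~3 gives a
degree preserving injection
$$\HOM(f\Delta',g\Delta')\hookrightarrow
\HOM_{R^\nu}(f\otimes_R\mC,\,g\otimes_R\mC)=\HOM(f\Delta,g\Delta).$$
It is bijective by \eqref{dims}. Its inverse $\varphi\mapsto\varphi'$ respects
composition, and also the action of webs and of bimodule maps, since on both
sides these are computed by $\mV$.

{\it Step 3: Parabolic quotients.} Suppose $\varphi:f\Delta\to g\Delta$ induces
zero on the parabolic quotients. The kernel of $\Delta\to P$ is the image of
$\bigoplus_i\theta_i\Delta$, where $i$ runs through the letters lying in the same
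column as $i+1$ \cite[Section 9.4]{Hum}. Since $f\Delta$ is projective, $\varphi$
factors through $\bigoplus_ig\theta_i\Delta$. Then $\varphi'$ factors through
$\bigoplus_ig\theta_i\Delta'$. But $\theta_iP'=0$ for these $i$, by
Theorem~\ref{main1}(3) and \eqref{theta}. So $\varphi'$ also induces zero. Hence
$fP\mapsto fP'$ is a well-defined functor, and by Step~1 it is fully faithful.

{\it Step 4: Generation.} The highest weights of $P$ and $P'$ are maximal in
their parabolic blocks, so all $fP$ and $fP'$ are projective. Under $\Gamma$, the
classes of $P$ and $P'$ are both
$v_1^{\otimes\mu_1}\otimes\dots\otimes v_k^{\otimes\mu_k}$. By \eqref{theta} and
the surjectivity of $\pi(\on_\nu)$, the classes of the $fP$, and likewise those
of the $fP'$, span the respective Grothendieck groups over $\mC(q)$. So, up to a
shift, every indecomposable projective occurs as a summand. Our functor
therefore extends to an equivalence between the categories of graded
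projectives, and then between the abelian categories. The compatibility from
Step~2 extends with it, because all functors involved are exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For a diagram $t$ from $a$ to $b$, choose an admissible $n=|a|+rk=|b|+r'k$ and put
$$F(t)=E^{-r'}\,F(T_n(t))\,E^{r}:\ \cD^b(\cC_{\nu(a)})\longrightarrow\cD^b(\cC_{\nu(b)}).$$
By \eqref{stable} and Proposition~\ref{ES}, this is independent of $n$ up to
isomorphism, and it respects composition. On slices it is the assignment of
\cite[Section 6]{MS}: translation out of the wall for a cup, translation onto
the wall for a cap, and $T_\pm$ for $X_\pm$, with the strands labelled $k$ moved
aside and erased. If $t$ and $t'$ are isotopic, then $T_n(t)\simeq T_n(t')$ for
large $n$ by Section~\ref{tangles}, so $F(t)\cong F(t')$. This is (1), and (2) is
\eqref{skein}.
\end{proof}

\end{document}
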